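\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\MGL}{\mathbb{MGL}}
\newcommand{\BP}{\mathbb{BP}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Th}{\mathrm{Th}}

\title{\bf The universal property of algebraic cobordism\\
without the Thom isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Vezzosi's theorem that ring maps from $\MGL$ to an
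oriented spectrum $\E$ correspond to orientations of $\E$, and to formal group
laws with a strict isomorphism to the law of $\E$. The ring map attached to an
orientation is built by a recursion whose step takes the constant term of a
polynomial. Higher Chern classes, the Thom isomorphism and the computation of the
cohomology of Grassmannians are not needed. The motivic Quillen idempotent
follows in the usual way.
\end{abstract}

\section{Introduction}

This note concerns the theorem on which Vezzosi based his construction of motivic
Brown--Peterson spectra (\cite{Ve}, Theorem 4.3). It says that, for an oriented
ring spectrum $\E$, one may pass freely between orientations of $\E$, ring maps
$\MGL\to\E$, and strict changes of coordinate in the formal group law of $\E$.

The proof in \cite{Ve} goes through Chern classes, universal Thom classes, the
Thom isomorphism and the cohomology of the $H$-space $\mathrm{BGL}$. Panin,
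Pimenov and R\"ondigs (\cite{PPR}) gave a proof which treats the product on $\MGL$
in detail. Naumann, Spitzweck and {\O}stv{\ae}r (\cite{NSO}, Theorem 1.3) extended
the result to noetherian bases of finite dimension. These proofs, like the
classical one in topology (\cite{Ad}, Part II), rest on the Thom isomorphism and
on a computation of the (co)homology of Grassmannians. There is also a version
without $\A^1$-invariance (\cite{AHI}), which we do not consider.

Our purpose is to show that both ingredients can be left out. We use only the
construction of $\MGL$ and the formal properties of representable cohomology
theories. Everything needed about orientations, including the cohomology of
projective space, is proved below.

Section 2 explains the idea. Section 3 describes the effect in cohomology of
adding one line bundle to the universal bundle. Section 4 deduces the theorem, and
Section 5 recalls its application to $\BP$.

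Most of the tools are old. Lemma \ref{emb} is the classical homotopy between
bundle maps (\cite{MS}, \S5). Lemma \ref{sign} is the known comparison of Thom and
Chern orientations (\cite{PPR}, 1.2), and Lemma \ref{proj} is due to Morel
(\cite{Mo}). Proposition \ref{key} is an instance of the projective bundle theorem
and the splitting principle (\cite{Gr}, \cite{Mo}), with an auxiliary spectrum
carried along as in \cite{GS}, \S2. Determining a polynomial from its values at
the Chern roots is also a familiar device. The arguments with formal group laws
are those of Quillen (\cite{Qu}) and Vezzosi. What we have not found elsewhere is
the recursion \eqref{rec}, and its use both to construct the ring map and to
remove the $\lim^1$ terms.

\section{A motivation}

This section is informal and is not used later. Let $M_n$ be the $n$-th space of
$\MGL$. An orientation $x$ amounts to a class $\theta$ on $M_1$. To extend it to a
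ring map one must produce compatible classes $t_n$ on the $M_n$, show that they
determine a unique map of spectra, and check that this map is multiplicative.
Usually the first task is handled by Chern classes, the second by the Thom
isomorphism and the cohomology of Grassmannians, and the third by the Whitney
formula and the cohomology of products of Grassmannians.

Now the map $BU(1)\times BU(n)\to BU(n+1)$ has fibre $\mathbb{CP}^n$. So a class on
$M_1\wedge M_n$ should be a polynomial in $x$ of degree at most $n$, with
coefficients coming from $M_{n+1}$. Restriction to the bottom cell of $M_1$ sets
$x=0$. Hence, for any class $c$ on $M_n$, the constant term of $\theta\times c$
extends $c$ to $M_{n+1}$. This disposes of the first two tasks at once. For the
third, one needs the polynomial $\theta\times t_n$ to be constant. It is, because
by symmetry it takes the same value at $n+1$ independent variables.

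\section{Oriented spectra and the product on Thom spaces}

We work in the stable $\A^1$-homotopy category $\SH(k)$ over a field $k$
(\cite{MV}, \cite{Vo}) and omit $\Sigma^\infty$. A \emph{ring spectrum} is a
commutative monoid in $\SH(k)$. Cohomology of pointed spaces is reduced, and
$E^{**}(X)=E^{**}(X_+)$ if $X$ is a smooth scheme or an increasing union of such.
We put $E^*(X)=\bigoplus_iE^{2i,i}(X)$ and $E^*=E^*(\mathrm{Spec}\,k)$, and write
$\times$ for the external product. We use freely cofibre, Mayer--Vietoris and
Milnor sequences, excision, and the fact that Zariski locally trivial
$\A^n$-bundles are weak equivalences.

Let $T=\A^1/(\A^1-0)$, and let $\tau\in E^{2,1}(T)$ be the suspension of $1$. The
collapse map $q:\PP^1_+\to\PP^1/(\PP^1-0)=T$ identifies $(\PP^1,\infty)$ with $T$,
so $q^*$ is injective.

\begin{definition}
(\cite{Mo}) An \emph{orientation} of a ring spectrum $\E$ is a class
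$x\in E^{2,1}(\PP^\infty)$ with $x|_{\PP^1}=q^*\tau$.
\end{definition}

Let $\Gr_n$ be the Grassmannian of $n$-planes in $\A^\infty=\bigcup_N\A^N$, let
$\gamma_n$ be its tautological bundle, and let $M_n=\Th(\gamma_n)$. An
\emph{embedding} of a rank $n$ bundle $V\to X$ is a morphism $V\to\A^\infty$ which
is linear and injective on every fibre. It is the same thing as a bundle map
$V\to\gamma_n$, and so it induces maps $X\to\Gr_n$ and $\Th(V)\to M_n$.

\begin{lemma}\label{emb}
Any two embeddings of $V$ are joined by a chain of $\A^1$-homotopies through
embeddings. In particular the homotopy classes of $X\to\Gr_n$ and $\Th(V)\to M_n$
do not depend on the embedding.
\end{lemma}

\begin{proof}
Define linear maps $\alpha,\beta:\A^\infty\to\A^\infty$ by $\alpha e_i=e_{2i}$ and
$\beta e_i=e_{2i+1}$, for $i\ge1$. If $v,w$ are nonzero vectors over any field,
each of the pairs $(v,\alpha v)$, $(\alpha v,\beta w)$, $(\beta w,w)$ is linearly
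independent, because the last nonzero coordinates occur in different places. Given
embeddings $f$ and $g$, the straight-line homotopies from $f$ to $\alpha f$ to
$\beta g$ to $g$ therefore consist of embeddings.
\end{proof}

Embeddings of the trivial line and of $\gamma_m\times\gamma_n$ give maps
\[
\iota:T\to M_1,\qquad \mu:M_m\wedge M_n\to M_{m+n}.
\]
By construction (\cite{Vo}, 6.3; \cite{PPR}, 2.1), the ring spectrum $\MGL$ is the
homotopy colimit of the $T^{-n}\wedge M_n$ along the bonding maps
$\sigma=\mu(\iota\wedge1):T\wedge M_n\to M_{n+1}$, and the tautological classes
$u_n\in\mathrm{MGL}^{2n,n}(M_n)$ satisfy
\[
u_0=1,\qquad \iota^*u_1=\tau,\qquad \mu^*u_{m+n}=u_m\times u_n .
\]
We write $\rho_n:M_1^{\wedge n}\to M_n$ for the iterated product. Thus
$\rho_0=1$, $\rho_{n+1}=\mu(1\wedge\rho_n)$ and $\rho_n^*u_n=u_1^{\times n}$.

Let $x\in E^{2,1}(\PP^\infty)$, and let $L\to X$ be a line bundle which has an
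embedding. By Lemma \ref{emb}, the pullback $x(L)\in E^{2,1}(X)$ of $x$ depends
only on the isomorphism class of $L$. Call $x$ \emph{reduced} if $x(\OO)=0$.
Orientations are reduced, since $q^*\tau$ vanishes at $\infty$.

\begin{lemma}\label{sign}
The zero section $s:\PP^\infty_+\to M_1$ is a split epimorphism in $\SH(k)$. For
any ring spectrum $\E$, the rule $\theta\mapsto-s^*\theta$ is a bijection from
$\{\theta\in E^{2,1}(M_1):\iota^*\theta=\tau\}$ to the set of orientations of $\E$.
\end{lemma}

\begin{proof}
The complement of the zero section in $\gamma_1$ is $\A^\infty-0$. It is
contractible by Lemma \ref{emb}, since a map to it is an embedding of the trivial
line bundle. So there is a split cofibre sequence $S^0\to\PP^\infty_+\to M_1$.
This proves the first claim, and shows that $-s^*$ maps $E^{2,1}(M_1)$ bijectively
onto the reduced classes.

Let $x$ be reduced, and let $L$ be the tautological line bundle on the bundle of
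lines $Q=\PP(\gamma_1\oplus\OO)$ over $\PP^\infty$. The class $x(L)-x(\gamma_1)$
vanishes on $\PP(\gamma_1)$, hence on $Q-\PP(\OO)$, which is a line bundle over
$\PP(\gamma_1)$. It therefore comes from a class $\theta$ on
$Q/(Q-\PP(\OO))=M_1$. Restricting to $\PP(\OO)$ gives $s^*\theta=-x$, and
restricting to a fibre gives $q^*\iota^*\theta=x|_{\PP^1}$. So $x$ is an
orientation if and only if $\iota^*\theta=\tau$.
\end{proof}

\begin{remark}
In particular $x_{\MGL}=-s^*u_1$ is an orientation of $\MGL$. The sign is present
because we use $\gamma_1=\OO(-1)$, as in \cite{PPR}, whereas \cite{Ve} uses the
normal bundle of a hyperplane at this point.
\end{remark}

For the rest of this section we fix a ring spectrum $\E$, an orientation $x$ and
the corresponding class $\theta$. Power series rings are graded: they are spanned
by the homogeneous series, each variable having degree one.

\begin{lemma}\label{proj}
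{\rm(i)} On $\PP^n$ we have $x^{n+1}=0$. For any spectrum $Y$, each element of
$E^{**}(\PP^n_+\wedge Y)$ is uniquely of the form $\sum_{i=0}^nx^i\times a_i$ with
$a_i\in E^{**}(Y)$.

{\rm(ii)} The rings $E^*(X)$ are commutative, and
$E^*((\PP^\infty)^n)=E^*[[x_1,\dots,x_n]]$, where $x_j$ is pulled back from the
$j$-th factor.
\end{lemma}

\begin{proof}
(i) Let $U_i=\{z_i\ne0\}\subset\PP^n$ and $o=[1:0:\dots:0]$. As $x$ vanishes on
$U_i$, it lifts to a class $\xi_i$ on $\PP^n/U_i$. The product $\xi_0\cdots\xi_n$
lives on $\PP^n/\PP^n$, so $x^{n+1}=0$. The product $\xi_1\cdots\xi_n$ lives on
\[
\PP^n/(\PP^n-o)=U_0/(U_0-o)=T^{\wedge n}.
\]
For $i\ge1$, the coordinate $z_i/z_0$ is a weak equivalence
$U_0/(U_0\cap U_i)\to T$, whose inverse is the inclusion of the $i$-th axis. On
that axis $\xi_i$ restricts to $\tau$, because $x$ restricts to $q^*\tau$ on its
closure and $q^*$ is injective. Hence $\xi_1\cdots\xi_n=\tau^{\times n}$. In other
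words $x^n=q_n^*\tau^{\times n}$, where $q_n:\PP^n_+\to T^{\wedge n}$ is the
collapse map.

Since $\PP^n-o$ is a line bundle over $\PP^{n-1}$, there is a long exact sequence
\[
\cdots\to E^{**}(T^{\wedge n}\wedge Y)\xrightarrow{\,q_n^*\,}
E^{**}(\PP^n_+\wedge Y)\to E^{**}(\PP^{n-1}_+\wedge Y)\to\cdots .
\]
By induction on $n$, restriction to $\PP^{n-1}$ is onto in all bidegrees. So
$q_n^*$ is injective, and $a\mapsto x^n\times a$ identifies $E^{**}(Y)$ with the
kernel of the restriction. This gives (i).

(ii) Exchanging $z_1$ and $z_2$ on $\PP^2$ fixes $x$, hence fixes
$x^2=q_2^*(\tau\times\tau)$. So the switch of $T\wedge T$ fixes $\tau\times\tau$.
This says that the corresponding endomorphism $\kappa$ of the sphere spectrum has
image $1$ in $E^{0,0}$. Classes of degrees $i$ and $j$ in $E^*(X)$ commute up to
$\kappa^{ij}$, so they commute. By (i),
$E^*((\PP^m)^n)=E^*[x_1,\dots,x_n]/(x_1^{m+1},\dots,x_n^{m+1})$, and restriction
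from $(\PP^{m+1})^n$ to $(\PP^m)^n$ is onto in all bidegrees. The Milnor sequence
completes the proof.
\end{proof}

The cohomology of a Thom space is a module over that of its base. In particular
$x$ acts on $E^{**}(M_1\wedge Y)$ for any spectrum $Y$. We often omit identity
factors from the notation for maps.

\begin{proposition}\label{key}
For any spectrum $Y$ and any $n\ge0$, each element of
$E^{**}(M_1\wedge M_n\wedge Y)$ is uniquely of the form
\[
\mu^*a_0+x\,\mu^*a_1+\dots+x^n\mu^*a_n,\qquad a_i\in E^{**}(M_{n+1}\wedge Y).
\]
\end{proposition}

\begin{proof}
Let $D\subset\PP^\infty\times\Gr_n$ be the open set of pairs $(\ell,H)$ with
$\ell\cap H=0$, and let $\pi:D\to\Gr_{n+1}$ send $(\ell,H)$ to $\ell\oplus H$. The
inclusion of $D$, and the map $(\ell,H)\mapsto(\alpha\ell,\beta H)$ in the opposite
direction, are covered by maps of the two tautological bundles. Such a map from a
pair of bundles $(L,V)$ to $\PP^\infty\times\Gr_n$ is a pair of embeddings, and
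such a map to $D$ is an embedding of $L\oplus V$. By Lemma \ref{emb}, both
composites are therefore homotopic to the identity through bundle maps. So the
inclusion induces a weak equivalence $\Th(\pi^*\gamma_{n+1})\to M_1\wedge M_n$.
Under it $x$ becomes $x(\ell)$ and, by Lemma \ref{emb} again, $\mu^*$ becomes
$\pi^*$. We must thus show that
\[
\Psi_X:\bigoplus_{i=0}^nE^{**}(\Th(W)\wedge Y)\to E^{**}(\Th(\pi^*W)\wedge Y),
\qquad (a_i)\mapsto\sum_i x(\ell)^i\,\pi^*a_i ,
\]
where $W=\gamma_{n+1}|_X$, is bijective for $X=\Gr_{n+1}$.

The map $\Psi_X$ consists of external products with the fixed classes $x^i$,
followed by pullback along a map $\Th(\pi^*W)\to\PP^\infty_+\wedge\Th(W)$ which is
natural in $X$. So it is compatible with Milnor and Mayer--Vietoris sequences. By
the five lemma, the former reduce us to finite Grassmannians. The latter, by
induction on the size of a trivializing cover, reduce us to an open subset $X$ of
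a finite Grassmannian on which $W$ is trivial. In that case
$\pi^{-1}X\to\PP(W)=\PP^n\times X$ is an $\A^n$-bundle, with fibre the space of
complements to a line, and $\ell$ is pulled back from $\PP^n$. So $\Psi_X$ is
bijective by Lemma \ref{proj}(i), applied to $\Th(W)\wedge Y$.
\end{proof}

We call $a_0$ the \emph{constant term}. For $c\in E^{**}(M_n\wedge Y)$, let
$R(c)\in E^{**}(M_{n+1}\wedge Y)$ be the constant term of $\theta\times c$.

\begin{corollary}\label{detect}
For any spectrum $Y$:

{\rm(i)} $\sigma^*R(c)=\tau\times c$, and
$E^{a,b}(\MGL\wedge Y)=\lim_nE^{a+2n,b+n}(M_n\wedge Y)$;

{\rm(ii)} a class in $E^{**}(\MGL\wedge Y)$ is zero if its pullback to
$M_1^{\wedge n}\wedge Y$ is zero for every $n\ge0$.
\end{corollary}

\begin{proof}
Pull back $\theta\times c=\sum x^i\mu^*a_i$ along $\iota$. Since $\iota$ covers
the inclusion of a point in $\PP^\infty$, where $x$ vanishes, we get
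$\tau\times c=\sigma^*a_0$. The transition maps of the tower are thus surjective
in all bidegrees, and the Milnor sequence gives (i).

By Proposition \ref{key}, $\mu^*$ is injective for every $Y$. By induction on $n$,
so is $\rho_n^*$. Hence (ii) follows from (i).
\end{proof}

\section{Ring maps, orientations and formal group laws}

We now apply $R$ repeatedly to the unit. With $x$ and $\theta$ as above, define
$t_n\in E^{2n,n}(M_n)$ by
\begin{equation}\label{rec}
t_0=1,\qquad t_{n+1}=R(t_n)=\text{the constant term of }\theta\times t_n .
\end{equation}

\begin{lemma}\label{vdm}
For all $n\ge0$ we have $\rho_n^*t_n=\theta^{\times n}$.
\end{lemma}

\begin{proof}
This is clear for $n=0$. Assume it for $n$, and write
$\theta\times t_n=\sum_{i=0}^nx^i\mu^*a_i$, so that $a_0=t_{n+1}$. Pulling back
along $(1\wedge\rho_n)\circ s^{\wedge(n+1)}$ gives an identity
\[
f=b_0+b_1x_0+\dots+b_nx_0^n\qquad\text{in }
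E^*((\PP^\infty)^{n+1})=E^*[[x_0,\dots,x_n]],
\]
where $f=(-x_0)\cdots(-x_n)$, $b_i=g^*a_i$ and
$g=\rho_{n+1}\circ s^{\wedge(n+1)}$. The map $g$ is a classifying map for the sum
of the $n+1$ tautological line bundles, followed by the zero section. Permuting
the factors replaces this sum by an isomorphic bundle, so the $b_i$ are symmetric
by Lemma \ref{emb}. As $f$ is symmetric too,
\[
(b_0-f)+b_1x_j+\dots+b_nx_j^n=0\qquad\text{for }j=0,\dots,n .
\]
The determinant of this linear system is $\prod_{i<j}(x_j-x_i)$. It is not a zero
divisor, since a linear change of variables turns any one factor into a variable.
Hence $b_0=f$. This says that $\rho_{n+1}^*t_{n+1}$ and $\theta^{\times(n+1)}$
have the same pullback along the split epimorphism $s^{\wedge(n+1)}$, so they are
equal.
\end{proof}

Formal group laws on $E^*$ and their isomorphisms are understood to be homogeneous
of degree one. An isomorphism $\varepsilon:F\to G$ satisfies
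$\varepsilon(F(a,b))=G(\varepsilon(a),\varepsilon(b))$, and is \emph{strict} if
$\varepsilon(z)\equiv z$ modulo $z^2$.

\begin{proposition}\label{fgl}
Let $L_1,L_2$ be the tautological line bundles on $\PP^\infty\times\PP^\infty$.
For any orientation $x$, the series $F_x$ defined by
$x(L_1\otimes L_2)=F_x(x(L_1),x(L_2))$ is a formal group law on $E^*$.
\end{proposition}

\begin{proof}
A tensor product of embeddings is an embedding in
$\A^\infty\otimes\A^\infty\cong\A^\infty$, so $F_x$ is defined by Lemma
\ref{proj}(ii). The axioms follow by applying $x$ to the unit, symmetry and
associativity isomorphisms of the tensor product over $(\PP^\infty)^n$, $n\le3$.
\end{proof}

\begin{theorem}[\cite{Ve}, Theorem 4.3]\label{main}
Let $\E$ be a ring spectrum with an orientation $x_E$. There are bijections
between

{\rm(i)} the orientations $x$ of $\E$;

{\rm(ii)} the ring maps $\varphi:\MGL\to\E$;

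{\rm(iii)} the pairs $(F,\varepsilon)$ of a formal group law $F$ on $E^*$ and a
strict isomorphism $\varepsilon:F\to F_{x_E}$.

\noindent They are given by $x=\varphi_*(x_{\MGL})$, $F=F_x$ and
$\varepsilon(x)=x_E$.
\end{theorem}

\begin{proof}
We first compare (i) and (ii). A ring map carries $u_1$ to a class $\theta$ with
$\iota^*\theta=\tau$. By Lemma \ref{sign}, we must show that each such $\theta$
arises from exactly one ring map. By Corollary \ref{detect}(i), the classes
\eqref{rec} define a map of spectra $\varphi:\MGL\to\E$ with $\varphi_*u_n=t_n$.
By Lemma \ref{vdm},
\begin{equation}\label{powers}
\varphi_*(u_1^{\times n})=\theta^{\times n}\qquad\text{for all }n\ge0 .
\end{equation}
By Corollary \ref{detect}(ii), no other map satisfies \eqref{powers}. Every ring
map carrying $u_1$ to $\theta$ satisfies it, so uniqueness is proved.

The case $n=0$ of \eqref{powers} says that $\varphi$ preserves the unit. Let $m$
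denote the product of either spectrum, and let
$d=\varphi\circ m-m\circ(\varphi\wedge\varphi)\in E^{0,0}(\MGL\wedge\MGL)$. The
pullback of $d$ to $M_1^{\wedge i}\wedge M_1^{\wedge j}$ is
\[
\varphi_*(u_1^{\times(i+j)})-\varphi_*(u_1^{\times i})\times\varphi_*(u_1^{\times j})=0 .
\]
Corollary \ref{detect}(ii) with $Y=M_1^{\wedge j}$ shows that $d$ vanishes on
$\MGL\wedge M_1^{\wedge j}$ for every $j$. Applied to the other factor, with
$Y=\MGL$, it gives $d=0$. So $\varphi$ is a ring map.

We now compare (i) and (iii). By Lemma \ref{proj} for $x_E$, the orientations are
exactly the classes $x=h(x_E)$, where $h$ is a series of degree one with
$h(z)\equiv z$ modulo $z^2$, and $x$ determines $h$. Let $\varepsilon$ be the
inverse of $h$ under composition. Evaluating $\varepsilon(x)=x_E$ on
$L_1\otimes L_2$ shows that $\varepsilon$ is a strict isomorphism
$F_x\to F_{x_E}$. Conversely, in any pair $(F,\varepsilon)$ the law $F$ is
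determined by $\varepsilon$. So the pair comes from exactly one orientation,
namely $\varepsilon^{-1}(x_E)$.
\end{proof}

\begin{remark}
Strictness and homogeneity are not mentioned in the statement in \cite{Ve}, but
the isomorphisms in its proof have both properties; they are made explicit in
\cite{De}. Strictness is necessary. Without it the leading coefficient of
$\varepsilon$ is an arbitrary unit, and (iii) becomes the product of (i) with
$(E^{0,0})^\times$.
\end{remark}

\begin{remark}
We never used that $k$ is a field. All classifying maps came from explicit
embeddings, so we did not need $\PP^\infty$ to represent the Picard group. The
proof therefore applies unchanged over any noetherian base of finite dimension,
regular or not.
\end{remark}

\section{The Quillen idempotent and the spectrum $\BP$}

For completeness we recall, following \cite{Qu} and \cite{Ve}, how Theorem
\ref{main} produces $\BP$. Fix a prime $p$. Let $Y_{(p)}$ be the telescope which
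inverts on $Y$ the integers prime to $p$, and put $\E=\MGL_{(p)}$. By the Milnor
sequence, $E^{**}(Y_{(p)})\to E^{**}(Y)$ is bijective. Taking $Y=\MGL$ and
$Y=\MGL\wedge\MGL$, we see that ring endomorphisms of $\E$ correspond to ring maps
$\MGL\to\E$. By Theorem \ref{main} they correspond to orientations of $\E$, through
$e\mapsto e_*x$, where $x$ is the image of $x_{\MGL}$.

We use Cartier's theorem in the following form (\cite{Ha}, 16.4.14 and 31.1.9;
\cite{Ra}, A2.1.18). Every formal group law $F$ on a graded
$\mathbb Z_{(p)}$-algebra admits a strict isomorphism
$\varepsilon_F:F^{\rm typ}\to F$ from a $p$-typical law. This isomorphism is
natural in the algebra, and is the identity if $F$ is $p$-typical.

\begin{corollary}
Let $F=F_x$ and $y=\varepsilon_F^{-1}(x)$. The ring endomorphism $e$ of
$\MGL_{(p)}$ with $e_*x=y$ is idempotent.
\end{corollary}

\begin{proof}
On coefficients, $e_*$ carries $F$ to $F_y=F^{\rm typ}$. It therefore carries
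$\varepsilon_F$ to the identity series. So $e_*e_*x=e_*y=y=e_*x$, and $e\circ e=e$.
\end{proof}

\begin{definition}
(\cite{Ve}) The \emph{Brown--Peterson spectrum} $\BP$ is the telescope of $e$.
\end{definition}

The telescope splits the idempotent (\cite{BN}, 3.2): there are maps
$i:\BP\to\MGL_{(p)}$ and $r:\MGL_{(p)}\to\BP$ with $ri=1$ and $ir=e$. Since $e$ is
a ring map, the product $r\circ m\circ(i\wedge i)$ makes $\BP$ a ring spectrum for
which $i$ and $r$ are ring maps.

\begin{thebibliography}{99}

\bibitem{Ad} J. F. Adams, \emph{Stable homotopy and generalised homology},
University of Chicago Press, 1974.

\bibitem{AHI} T. Annala, M. Hoyois, R. Iwasa, \emph{Algebraic cobordism and a
Conner--Floyd isomorphism for algebraic K-theory}, arXiv:2303.02051.

\bibitem{BN} M. B\"okstedt, A. Neeman, \emph{Homotopy limits in triangulated
categories}, Compositio Math. {\bf 86}, 1993, 209--234.

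\bibitem{De} F. D\'eglise, \emph{Orientation theory in arithmetic geometry},
arXiv:1111.4203.

\bibitem{GS} D. Gepner, V. Snaith, \emph{On the motivic spectra representing
algebraic cobordism and algebraic K-theory}, Doc. Math. {\bf 14}, 2009, 359--396;
arXiv:0712.2817.

\bibitem{Gr} A. Grothendieck, \emph{La th\'eorie des classes de Chern}, Bull. Soc.
Math. France {\bf 86}, 1958, 137--154.

\bibitem{Ha} M. Hazewinkel, \emph{Formal groups and applications}, Academic Press,
1978.

\bibitem{MS} J. Milnor, J. Stasheff, \emph{Characteristic classes}, Princeton
University Press, 1974.

\bibitem{Mo} F. Morel, \emph{Basic properties of the stable homotopy category of
smooth schemes}, preprint, cited after \cite{Ve}.

\bibitem{MV} F. Morel, V. Voevodsky, \emph{$\A^1$-homotopy theory of schemes},
Publ. Math. IH\'ES {\bf 90}, 1999, 45--143.

\bibitem{NSO} N. Naumann, M. Spitzweck, P. A. {\O}stv{\ae}r, \emph{Chern classes,
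K-theory and Landweber exactness over nonregular base schemes}, arXiv:0809.0267.

\bibitem{PPR} I. Panin, K. Pimenov, O. R\"ondigs, \emph{A universality theorem for
Voevodsky's algebraic cobordism spectrum}, Homology Homotopy Appl. {\bf 10}, 2008,
211--226; section numbers refer to arXiv:0709.4116.

\bibitem{Qu} D. Quillen, \emph{On the formal group laws of unoriented and complex
cobordism theory}, Bull. Amer. Math. Soc. {\bf 75}, 1969, 1293--1298.

\bibitem{Ra} D. C. Ravenel, \emph{Complex cobordism and stable homotopy groups of
spheres}, Academic Press, 1986.

\bibitem{Ve} G. Vezzosi, \emph{Brown--Peterson spectra in stable $\A^1$-homotopy
theory}, Rend. Sem. Mat. Univ. Padova {\bf 106}, 2001, 47--64; arXiv:math/0004050.

\bibitem{Vo} V. Voevodsky, \emph{$\A^1$-homotopy theory}, Doc. Math., Extra Volume
ICM 1998, I.

\end{thebibliography}
\end{document}
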